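\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm}
\newcommand{\bp}{{\bm p}}
\newcommand{\bq}{{\bm q}}
\newcommand{\bK}{{\bm K}}
\newcommand{\E}{{\bf E}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cL}{{\cal L}}

\title{Multi-Pion Bose-Einstein Correlations in\\
Unweighted $e^+e^-$ Events with Exact Conservation Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Bose-Einstein afterburner is constructed which turns the output of a
space-time event generator into unweighted, correlated events. It conserves
four-momentum and multiplicities in every event, leaves one-particle spectra
and resonance line shapes exactly unchanged, and has a cost linear in the
multiplicity. We prove that it reproduces the fully symmetrized correlator of
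any fixed number of pions from different clusters, with an error of order
$\kappa$. Here $1/\kappa$ counts the coherence cells over which a cluster
spreads its pions, and a further term arises only if like pions from one
cluster overlap. No procedure with these conservation properties can improve
on the order $\kappa$. For independent emission the $k$-pion correlator is
found in closed form, with a relative error of at most about $2k^2\kappa$.
Consequences are derived for $e^+e^-\to W^+W^-\to hadrons$.
\end{abstract}

\section{Introduction}
\label{sec1}

Parton-shower Monte Carlos with cluster hadronization~\cite{Webber,vni} evolve
probabilities, so the symmetrization of identical pions has to be added at the
end. The resulting correlations measure the size of the emission region. In
$e^+e^-\to W^+W^-\to hadrons$ they can also link the two decays and bias the
measured $W$ mass~\cite{LS}. To study such a bias one needs correlated
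{\em events}, which can be passed through a jet finder and a detector
simulation.

Geiger, Ellis, Heinz and Wiedemann~\cite{GEHW}, building on~\cite{ZWSH},
showed how to compute the two-pion correlator from the emission points of a
generator, using either a ``classical'' or a ``quantum'' afterburner. Both
return a correlation function and leave the events uncorrelated. Both are
restricted to pairs, and their normalization is a matter of choice. The
``quantum'' version also broadens the one-particle spectrum, which calls for a
retuning of the generator. Higher orders were treated in~\cite{W98}, again at
the level of spectra.

Several methods do produce events. Momentum shifts~\cite{LS,RH} are adjusted
to a prescribed low-order correlator and disturb the energy-momentum balance.
Global weights~\cite{BK,FWW} contain all orders, but they require sums over
permutations and change the multiplicities and spectra. Todorova-Nov\'a and
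Rame\v{s}~\cite{TR} redraw string and resonance decays at fixed total momentum,
using two- and three-particle weights; this too changes the spectra. Grouping
like charges into cells~\cite{cells} can respect the conservation laws, but the
correlator is then set by the cell prescription. Boson point processes can be
sampled efficiently from a Gaussian field~\cite{Macchi}, without any constraint
on particle number or momentum. A 2026 survey~\cite{primer} finds that no
general-purpose generator implements the full enhancement. We know of no method
that combines exact conservation with a controlled error in the correlators.

The aim of this paper is to supply one. We take the space-time kernel
from~\cite{GEHW}, the redrawing of decays from~\cite{TR}, and the Gaussian field
from~\cite{GKW,Macchi}. The new element is a veto rule that lets all clusters
respond to one random field while each keeps its own decay distribution
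exactly. It restores the distribution of the field after every veto, in the
spirit of the randomness recycler of Fill and Huber~\cite{FH}. The closest
mathematical result concerns the Scrooge ensemble~\cite{JRW}, whose moments
McGinley and Schuster~\cite{MS} approximate by permutation sums with relative
error $O(k^2\kappa^{1/2})$ in our notation. That ensemble can preserve one
spectrum common to all particles. A generator requires a different distribution
for each cluster, with several pions tied together by kinematics.

In Section~\ref{sec2} we define the algorithm and prove its conservation
properties and its accuracy. In Section~\ref{sec3} we solve it for independent
emission and show, in the Zajc model, that the order of the error is optimal.
Section~\ref{sec4} treats cluster decays and $W^+W^-$ events, and
Section~\ref{sec5} lists what remains open. All results are analytical.

\section{Bose-Einstein algorithm}
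\label{sec2}

We first specify the correlator to be reproduced and the limit that
conservation laws place on any attempt to do so. We then give the algorithm.

\subsection{General considerations}
\label{sec2.1}

The space-time input is a fixed pool of $M$ emission points $r_j$ with momenta
$\bp_j$, taken from previously generated events. To a pion of on-shell momentum
$p$ we assign a unit vector $v(\bp)\in\mathbb C^M$ and a kernel $g$,
\begin{equation}
 v_j(\bp)\propto e^{-\sigma^2(\bp-\bp_j)^2/2+ip\cdot r_j},\qquad
 g(\bp_a,\bp_b)=\langle v(\bp_a)|v(\bp_b)\rangle ,
\end{equation}
where $\sigma$ is the wave-packet width. With $q=p_a-p_b$,
$\bK=(\bp_a+\bp_b)/2$ and $s_j(\bp)=e^{-\sigma^2(\bp-\bp_j)^2}$, one has
\begin{equation}
 |g|^2=e^{-\sigma^2\bq^2/2}\,
 \frac{\big|\sum_j s_j(\bK)\,e^{iq\cdot r_j}\big|^2}
      {\sum_j s_j(\bp_a)\,\sum_j s_j(\bp_b)} .
\end{equation}
Thus $1+|g|^2$ is the ``quantum'' correlator, Eq.~(23) of~\cite{GEHW}, for
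independent emission. The only difference lies in the terms pairing a point
with itself, which vanish as $M\to\infty$. Any other choice of unit vectors may
be used in what follows. We place the three pion charges in orthogonal copies
of $\mathbb C^M$, so that $g=0$ for unlike pions.

For pions with vectors $v_1,\dots,v_N$, full symmetrization gives the
permanent~\cite{BK}
\begin{equation}
 \per g=\sum_{\pi\in S_N}\prod_{i}\langle v_i|v_{\pi(i)}\rangle
 =\E\prod_{i}|\langle v_i|\xi\rangle|^2 .
 \label{wick}
\end{equation}
Here $\E$ averages over a standard complex Gaussian vector
$\xi\in\mathbb C^{3M}$, with density proportional to $e^{-|\xi|^2}$, and the
second equality is Wick's theorem.

We make one assumption about the generator. Once a {\em skeleton} of the event
is fixed, the rest must consist of $n$ independent {\em blocks} that can be
redrawn. In a cluster model the skeleton comprises the shower, the cluster
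momenta and the decay channels, and a block is the decay of one cluster or
resonance. Independent emission, as assumed in~\cite{GEHW}, is the case of one
pion per block. All statements below hold at fixed skeleton.

Block $c$ has a configuration $d$ with distribution $\mu_c$, and $\E_d$ denotes
the average over it. It contains a fixed number of pions, at most $m\le M$.
Blocks without pions are left alone. Let $e_1(d),e_2(d),\dots$ be the
Gram-Schmidt orthonormalization of the pion vectors, completed arbitrarily if
these are dependent, and let $\Pi_d$ project on their span. We define
\begin{equation}
 T_c=\E_d\,\Pi_d ,\qquad \kappa_c=\|T_c\|\le1 .
\end{equation}
If a pion is spread evenly over $J$ mutually incoherent momentum cells, then
$\kappa_c=1/J$. Finally, $\delta(d)$ is the largest $|g|$ between two pions of
the same block. It vanishes for decays such as $\pi^+\pi^-$ or
$\pi^+\pi^-\pi^0$, where the $e_j$ are the pion vectors themselves.

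\subsection{Normalization of the correlator}
\label{sec2.2}

We define $C_k(d_1,\dots,d_k)$ as the density of the joint distribution of $k$
different blocks after the afterburner, relative to
$\mu_1\times\dots\times\mu_k$. If every block keeps its distribution, then
$\int C_2\,d\mu_1=1$, a sum rule of the type discussed in~\cite{GKW,ZSH}.
For one-pion blocks, however,
\begin{equation}
 \int(1+|g|^2)\,d\mu_1(\bp_a)=1+h_1(\bp_b),\qquad
 h_c(\bp)=\langle v(\bp)|T_c|v(\bp)\rangle\le\kappa_c .
\end{equation}
A constant normalization ${\cal N}_s$ cannot in general remove this mismatch.
Suppose that $|C_2-{\cal N}_s(1+|g|^2)|\le{\cal E}$ everywhere. Integration gives
$|1-{\cal N}_s(1+h_1)|\le{\cal E}$. Applying this at the supremum $h_+$ and the
infimum $h_-$ of $h_1$ over the second block, and eliminating ${\cal N}_s$, we
obtain
\begin{equation}
 {\cal E}\ \ge\ \frac{h_+-h_-}{2+h_++h_-}\, .
 \label{lower}
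\end{equation}
This holds for every afterburner that preserves the block distributions.

\subsection{``Veto'' version of the Bose-Einstein afterburner}
\label{sec2.3}

Fix $0<\epsilon\le1$ and put $\theta=1-e^{-\epsilon}$. For each event draw one
Gaussian vector $\xi$, and give every block its own copy. Each block then
proceeds independently as follows, with $m$ standing for its own number of
pions.
\begin{enumerate}
\item Draw a candidate $d$ from $\mu_c$. Compute
$z_j=\langle e_j(d)|\xi\rangle$ and
\begin{equation}
 \epsilon_0=\epsilon,\qquad
 \epsilon_j=\big(e^{\epsilon_{j-1}}-1\big)\,|z_j|^2\qquad(j=1,\dots,m).
 \label{tower}
\end{equation}
\item Accept $d$ with probability $A_d(\xi)=1-e^{-\epsilon_m}$.
\item If $d$ is vetoed, replace the copy of $\xi$ by $\Phi_d\xi$ and return to
step 1. The map $\Phi_d$ stretches the components just examined,
\begin{equation}
 z_j\ \to\ z_j'=e^{\epsilon_{j-1}/2}\,z_j ,
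\end{equation}
and leaves the orthogonal components unchanged.
\end{enumerate}
For small $\epsilon$ the acceptance probability is close to $\epsilon U_d$, where
\begin{equation}
 U_d(\xi)=\prod_j|z_j|^2 .
\end{equation}
All blocks therefore prefer the momenta at which the common field is large.
Step 3 removes the bias that this preference would otherwise cause.

Our main result is that the algorithm has the following three properties.
\begin{description}
\item[(i)] {\it Conservation.} For every $\epsilon$ and every kernel, the
accepted configuration of block $c$ has exactly the distribution $\mu_c$.
Events have unit weight, and whatever a block conserves is conserved in each
event. Inclusive one-particle spectra, line shapes and all correlations within
a block are those of the generator.
\item[(ii)] {\it Cost.} The number of trials per block is geometrically
distributed, with mean $1/\theta\le1+1/\epsilon$. Apart from drawing the
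candidates, an event takes $O(nm^2M/\epsilon)$ operations on average.
\item[(iii)] {\it Accuracy.} For any $k$ different blocks, at every
configuration,
\begin{equation}
 \big|\,C_k(d_1,\dots,d_k)-\per g\,\big|\ \le\ B(k,m)\,(\kappa+\epsilon+\delta).
 \label{main}
\end{equation}
The permanent runs over all pions in these blocks, and $\kappa$ and $\delta$
are the largest $\kappa_c$ and $\delta(d_c)$ among them. The constant $B$ depends
only on $k$ and $m$. In particular it is independent of the multiplicity, the
source and the pool size.
\end{description}

Properties (i) and (ii) rest on one identity. Since $\epsilon_{j-1}$ depends only
on $z_1,\dots,z_{j-1}$, the map $\Phi_d$ is triangular and invertible, with
Jacobian $\exp(\epsilon_0+\dots+\epsilon_{m-1})$. By (\ref{tower}),
$|z_j'|^2=|z_j|^2+\epsilon_j$. For $\xi'=\Phi_d\xi$ the exponents therefore
telescope, $e^{-|\xi'|^2}d\xi'=e^{\epsilon-\epsilon_m}e^{-|\xi|^2}d\xi$, and for
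any function $F$
\begin{equation}
 \E\big[e^{-\epsilon_m}F(\Phi_d\xi)\big]=e^{-\epsilon}\,\E F .
 \label{key}
\end{equation}
Taking $F=1$, every candidate is vetoed with the same probability
$e^{-\epsilon}$. Taking general $F$, the new copy is again a standard Gaussian,
given the candidate and the veto. By induction, the number of the accepted
trial is geometric and independent of the whole sequence of candidates. The
accepted candidate thus has distribution $\mu_c$. Each trial needs one
orthonormalization, of cost $O(m^2M)$, which completes (i) and (ii).

\subsection{Accuracy of the multi-particle correlators}
\label{sec2.4}

We now prove (iii). Write $\|F\|_r=(\E|F|^r)^{1/r}$ with $r\ge2$. The sign
$\lesssim$ denotes an inequality up to a factor depending only on $k$, $m$ and
$r$. For a given block, define
\begin{equation}
 \cS F=\E_d\big[e^{-\epsilon_m}F\circ\Phi_d\big],\qquad
 \cR=\theta\sum_{l\ge0}\cS^l,\qquad
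 \cL=\frac{\cS-e^{-\epsilon}}{\theta},\qquad W_d=\frac{A_d}{\theta}.
\end{equation}
Summing over the number $l$ of vetoes, the block returns $d$ with density
$w_d(\xi)=(\cR W_d)(\xi)$ relative to $\mu_c$, where $\xi$ is the initial
vector. The blocks are independent given $\xi$, so
\begin{equation}
 C_k=\E\prod_{c=1}^k w_{d_c}(\xi).
 \label{Ck}
\end{equation}
Jensen's inequality gives $|\cS F|^r\le\cS|F|^r$. Together with (\ref{key}), this
yields
\begin{equation}
 \|\cS F\|_r\le e^{-\epsilon/r}\|F\|_r,\qquad
 \|\cR F\|_r\le\frac{1-e^{-\epsilon}}{1-e^{-\epsilon/r}}\,\|F\|_r\le r\|F\|_r .
 \label{res}
\end{equation}
Also $\cR=(1-\cL)^{-1}=1+\cR\cL=1+\cL+\cL\cR\cL$. We shall show that $\cL$ is of
order $\sqrt\kappa$ on the functions that occur, and that its matrix elements
between them are of order $\kappa$.

\subsubsection{A single trial}

Let $x=\Pi_d\xi$, $y=\Phi_d^{-1}\xi-\xi$ and $\beta=\epsilon\,(2+2|x|^2)^m$. Then
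for all $\xi$
\begin{equation}
 |A_d-\epsilon U_d|\le2\beta^2,\qquad |y|\le\beta|x| .
 \label{single}
\end{equation}
For $\beta>1$ this holds because $A_d\le1$, $\epsilon U_d\le\beta$, and
$\Phi_d^{-1}$ multiplies each $z_j$ by a number in $(0,1]$.

For $\beta\le1$ we use $e^u-1\le2u$ on $[0,1]$. By induction
$\epsilon_j\le\epsilon(2+2|x|^2)^j\le\beta$, and hence
$\sum_{j<m}\epsilon_j\le\beta$. Since $1\le(e^u-1)/u\le e^u$, Eq.~(\ref{tower})
gives
$\epsilon U_d\le\epsilon_m\le\epsilon U_de^\beta\le\epsilon U_d+2\beta^2$.
Moreover $0\le\epsilon_m-A_d\le\beta^2/2$, which proves the first bound. The point
$\Phi_d^{-1}\xi$ has smaller $|z_j|$, so its $\epsilon_j$ are also at most
$\beta$. This proves the second.

As $x$ is a standard Gaussian in at most $m$ dimensions, and
$\theta=\epsilon+O(\epsilon^2)$, it follows that
\begin{equation}
 \|W_d-U_d\|_r\lesssim\epsilon .
 \label{WU}
\end{equation}

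\subsubsection{Fluctuations of the total acceptance}

The function $Z=\E_dU_d$ has mean one. The gradient of $U_d$ lies in the range
of $\Pi_d$. For any unit vector $u$, the Cauchy-Schwarz inequality thus gives
\begin{equation}
 |u\cdot\nabla Z|^2\le\E_d|\Pi_du|^2\;\E_d|\nabla U_d|^2
 \le\kappa\;\E_d|\nabla U_d|^2 .
 \label{grad}
\end{equation}
The Gaussian Poincar\'e inequality~\cite{Pisier} states that
$\|F-\E F\|_r\le b_r\|\,|\nabla F|\,\|_r$ for smooth $F$, with $b_r$ independent of
the dimension. Since $\|\,|\nabla U_d|\,\|_r\lesssim1$, we find
\begin{equation}
 \|Z-1\|_r\lesssim\sqrt\kappa,\qquad
 \|\E_dW_d-1\|_r\lesssim\sqrt\kappa+\epsilon .
 \label{Z}
\end{equation}

\subsubsection{The effect of the vetoes}

Let $F$ and $\Psi$ be products of factors $|\langle e|\xi\rangle|^2$ with fixed
unit vectors $e$, at most $km$ factors in all. Let $Q$ project on the span of
these vectors, and put $\omega_d=\|Q\Pi_d\|$. A random candidate overlaps little
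with this span:
\begin{equation}
 \E_d\,\omega_d^2\le\Tr QT_c\le km\kappa .
 \label{omega}
\end{equation}
The polynomials $F$ and $\Psi$ depend only on $Q\xi$, while
$|Qx|\le\omega_d|x|$ and $|Qy|\le\omega_d|y|$. From (\ref{single}),
\begin{equation}
 \|F\circ\Phi_d^{-1}-F\|_r\lesssim\epsilon\,\omega_d ,
 \label{move}
\end{equation}
and likewise for $\Psi$.

The definition of $\cL$ and, for its adjoint, Eq.~(\ref{key}) give
\begin{align}
 \cL F&=\theta^{-1}\,\E_d\big[e^{-\epsilon_m}(F\circ\Phi_d-F)\big]
        +(1-\E_dW_d)\,F ,\\
 \cL^\dagger\Psi&=\theta^{-1}e^{-\epsilon}\,
        \E_d\big[\Psi\circ\Phi_d^{-1}-\Psi\big].
 \label{adj}
\end{align}
Using $e^{-r\epsilon_m}\le e^{-\epsilon_m}$ and (\ref{key}) once more, the norm of
$e^{-\epsilon_m}(F\circ\Phi_d-F)$ is bounded by the left side of (\ref{move}).
With (\ref{Z}), (\ref{omega}) and H\"older's inequality we conclude that
\begin{equation}
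 \|\cL F\|_r\lesssim\sqrt\kappa+\epsilon,\qquad
 \|\cL^\dagger\Psi\|_2\lesssim\sqrt\kappa .
 \label{half}
\end{equation}

The matrix element is smaller. At fixed $d$ write $\xi=\xi_\perp+x$, and expand
around $\xi_\perp$:
\begin{equation}
 F(\xi)\,[\Psi(\xi+y)-\Psi(\xi)]
 =F(\xi_\perp)\;y\cdot\nabla\Psi(\xi_\perp)+\mbox{remainder}.
\end{equation}
The displacement $y$ is an odd function of $x$, and $x$ is independent of
$\xi_\perp$. The first term therefore has mean zero. Every term of the remainder
contains one factor $Qy$ and at least one further factor $Qx$ or $Qy$. It is thus
bounded by $\epsilon\,\omega_d^2$ times a fixed polynomial in $|x|$ and $|Q\xi|$.
By (\ref{adj}) and (\ref{omega}),
\begin{equation}
 |\E[\Psi\,\cL F]|=|\E[F\,\cL^\dagger\Psi]|\lesssim\kappa .
 \label{full}
\end{equation}

\subsubsection{The correlator}

Abbreviate $U_c=U_{d_c}$ and $W_c=W_{d_c}$, and write $w_{d_c}=U_c+D_c$ with
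\begin{equation}
 D_c=\cR\cL U_c+\cR(W_c-U_c),
\end{equation}
where the operators are those of block $c$. By (\ref{res}), (\ref{WU}) and
(\ref{half}), $\|D_c\|_r\lesssim\sqrt\kappa+\epsilon$.

Now expand the product (\ref{Ck}). By H\"older's inequality, terms with two or
more factors $D_c$ are $\lesssim\kappa+\epsilon$. A term with exactly one has the
form
\begin{equation}
 \E[\Psi D_c]=\E[\Psi\,\cL U_c]+\E\big[(\cL^\dagger\Psi)\,\cR\cL U_c\big]
 +\E[\Psi\,\cR(W_c-U_c)],
\end{equation}
with $\Psi=\prod_{c'\ne c}U_{c'}$. The three contributions are bounded by
(\ref{full}), (\ref{half}) and (\ref{WU}) respectively, together with
(\ref{res}). Hence
\begin{equation}
 \Big|\,C_k-\E\prod_cU_c\,\Big|\lesssim\kappa+\epsilon .
 \label{CU}
\end{equation}
By (\ref{wick}), $\E\prod_cU_c$ is the permanent of the overlaps of the vectors
$e_j(d_c)$. Orthonormalization moves each pion vector by $\lesssim\delta$: this
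follows by induction for small $\delta$, and is trivial otherwise. The
permanent therefore differs from $\per g$ by $\lesssim\delta$. This proves
(\ref{main}).

\section{Tests of the Bose-Einstein afterburner}
\label{sec3}

The constant in (\ref{main}) has not been optimized. To see the actual size of
the error, we now solve the algorithm for one-pion blocks in the limit
$\epsilon\to0$. The blocks may have different spectra.

\subsection{Solution for independent emission}
\label{sec3.1}

For $m=1$ the map $\Phi_d=1+(e^{\epsilon/2}-1)\Pi_d$ is linear, and the veto
probability is $\exp(|\xi|^2-|\Phi_d\xi|^2)$. Let $\Lambda$ be the product of
$l\simeq t/\epsilon$ such maps. The probability of $l$ successive vetoes
telescopes to $\exp(|\xi|^2-|\Lambda\xi|^2)$.

The factors of $\Lambda$ are independent and equal to
$1+\epsilon\Pi_d/2+O(\epsilon^2)$. The means of $\Lambda$ and $\Lambda^\dagger\Lambda$
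therefore tend to $e^{tT_c/2}$ and $e^{tT_c}$, so that $\Lambda\to e^{tT_c/2}$ in
mean square. The bound $\|\cS^lW_d\|_r\lesssim e^{-t/r}$, valid for all $r$, allows
us to take the limit inside (\ref{Ck}). We obtain
\begin{equation}
 w_{\bp}(\xi)=\int_0^\infty dt\;
 \big|\langle v(\bp)|e^{tT_c/2}\xi\rangle\big|^2\,
 e^{-\langle\xi|e^{tT_c}-1|\xi\rangle}.
 \label{w}
\end{equation}
The average over $\xi$ is Gaussian, and gives
\begin{equation}
 C_k=\int_0^\infty d^kt\;\det V\;\per\langle u_c|V|u_{c'}\rangle,\qquad
 V^{-1}=1+\sum_c\big(e^{t_cT_c}-1\big),
 \label{exact}
\end{equation}
where $u_c=e^{t_cT_c/2}v_c$ and $v_c=v(\bp_c)$. We draw three consequences.

\subsubsection{Explicit bounds at all orders}

At all momenta,
\begin{equation}
 (1+2k\kappa)^{-k}\ \le\ \frac{C_k}{\per g}\ \le\ (1-2k\kappa)^{-k},
 \label{explicit}
\end{equation}
where the upper bound requires $2k\kappa<1$. The relative error is thus small up
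to orders $k\sim\kappa^{-1/2}$.

To prove this, put $\tau=\sum_ct_c$ and $b_c=1+k(e^{\kappa t_c}-1)$. We first bound
the determinant:
\begin{equation}
 e^{-\tau}\ \le\ \det V\ \le\ \prod_cb_c^{-1/(k\kappa)} .
 \label{det}
\end{equation}
The left inequality follows from $\Tr T_c=1$ and from
$\det(1+X+Y)\le\det(1+X)\det(1+Y)$ for positive matrices. For the right one, let
$\phi(u)=\ln[1+k(e^u-1)]$. Concavity of $\ln\det$ gives
$\ln\det V^{-1}\ge k^{-1}\sum_c\Tr\phi(t_cT_c)$. The function $\phi$ is concave
with $\phi(0)=0$, and the eigenvalues of $T_c$ lie in $[0,\kappa]$ and sum to one.
Hence $\Tr\phi(t_cT_c)\ge\phi(\kappa t_c)/\kappa$.

Next, $\per\langle u_c|u_{c'}\rangle$ is the squared norm of the Fock state
$a^\dagger(u_1)\cdots a^\dagger(u_k)|0\rangle$, and inserting $V$ gives the
expectation value of $V^{\otimes k}$ in this state. Since $e^{-\kappa\tau}\le V\le1$,
this multiplies the permanent by a number between $e^{-k\kappa\tau}$ and $1$.

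It remains to compare the $u_c$ with the $v_c$. For a normalized
$(k-1)$-boson state $\chi$ one has $|f|\le\|a^\dagger(f)\chi\|\le\sqrt k\,|f|$.
Replacing one vector $f$ by $f'$ thus increases the norm by at most a factor
$1+\sqrt k\,|f'-f|/|f|$. We have $|u_c-v_c|\le e^{\kappa t_c/2}-1$ and
$|u_c-v_c|/|u_c|\le\kappa t_c/2$. Replacing the vectors one at a time, in either
direction, gives
\begin{equation}
 e^{-\sqrt k\,\kappa\tau}\le\frac{\per\langle u_c|u_{c'}\rangle}{\per g}
 \le\prod_c\Big[1+\sqrt k\,\big(e^{\kappa t_c/2}-1\big)\Big]^2\le\prod_cb_c .
\end{equation}
The integrand of (\ref{exact}), divided by $\per g$, therefore lies between
$e^{-(1+2k\kappa)\tau}$ and $\prod_cb_c^{1-1/(k\kappa)}$. Integrating, with
$dt_c\le db_c/(k\kappa)$ for the upper bound, yields (\ref{explicit}).

\subsubsection{Equally populated cells}

Suppose that every $T_c$ equals $\kappa$ times one projector of rank $J=1/\kappa$,
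and restrict $\xi$ to its range. Then (\ref{w}) reduces to
$w=J|\langle v|\xi\rangle|^2/|\xi|^2$. The length of $\xi$ is independent of its
direction, and $\E|\xi|^{2k}=J(J+1)\cdots(J+k-1)$. Hence
\begin{equation}
 C_k=\per g\;\prod_{i=1}^{k-1}\frac1{1+i\kappa}\, .
\end{equation}
In this case the shape of the correlator is exact for all $k$ and $\kappa$. The
algorithm also produces the normalization ${\cal N}_s<1$ that conservation of
multiplicity demands.

\subsubsection{The pair correlator}

For $k=2$ we have $V=1-t_1T_1-t_2T_2+O(\kappa^2\tau^2)$ and
\begin{equation}
 \det V=\frac{e^{-\tau}}{\det[1-(1-e^{-t_1T_1})(1-e^{-t_2T_2})]}
 =e^{-\tau}\big[1+t_1t_2\Tr T_1T_2+\dots\big].
\end{equation}
For $\tau\le\kappa^{-1/2}/2$ the omitted terms are bounded by $\kappa^2$ times a
polynomial in $\tau$. For larger $\tau$ the integrand of (\ref{exact}) is at most
$2e^{-\tau/2}$, because $V\le e^{-t_cT_c}$ for both blocks. Integration gives
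\begin{equation}
\begin{split}
 C_2={}&(1+|g|^2)(1+\Tr T_1T_2)-h_2(\bp_a)-h_1(\bp_b)\\
 &-{\rm Re}\big[g^*\langle v(\bp_a)|T_1+T_2|v(\bp_b)\rangle\big]+O(\kappa^2).
\end{split}
\label{pair}
\end{equation}

\subsection{Analytical model studies}
\label{sec3.2}

We apply this to the Zajc model~\cite{Zajc}, which was also the test case
of~\cite{GEHW}. Emission is instantaneous and Gaussian, with widths $R_0$ and
$P_0$ and position-momentum covariance $sR_0P_0$ in each direction. The wave
packets add $\sigma^2/2$ and $1/2\sigma^2$ to the two variances. For $M\to\infty$,
and up to phases that can be absorbed in $v(\bp)$,
\begin{equation}
 g=e^{-R^2\bq^2/2},\qquad
 R^2=R_0^2+\frac{\sigma^2}2-\frac{s^2R_0^2P_0^2+1/4}{P_0^2+1/2\sigma^2}\, .
\end{equation}
(For $s\ne0$ this exceeds Eq.~(37) of~\cite{GEHW} by
$s^2R_0^2/(1+2\sigma^2P_0^2)$. Only the Gaussian form matters below.)

The ``quantum'' afterburner broadens the one-particle variance to
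$P_0^2+1/2\sigma^2$. By property (i), the veto afterburner leaves it at $P_0^2$.
With $\nu=R^2P_0^2$, Gaussian integration gives
\begin{equation}
 h(\bp)=\frac{e^{-R^2\bp^2/(1+2\nu)}}{(1+2\nu)^{3/2}},\qquad
 \Tr T^2=(1+4\nu)^{-3/2},
\end{equation}
and $\langle v(\bp_a)|T|v(\bp_b)\rangle=e^{-R^2\bq^2/4}h(\bK)$. The number $\kappa$
is the norm of the integral operator with kernel $g$, so the Schur test gives
\begin{equation}
 \kappa\le\sup_{\bp_b}\int|g|\,d\mu(\bp_a)=(1+\nu)^{-3/2}.
 \label{schur}
\end{equation}
Setting ${\cal N}(\bK)=1+\Tr T^2-2h(\bK)$, Eq.~(\ref{pair}) becomes
\begin{equation}
\begin{split}
 C_2={}&{\cal N}(\bK)\,\big(1+e^{-R^2\bq^2}\big)
 -2h(\bK)\big(e^{-3R^2\bq^2/4}-e^{-R^2\bq^2}\big)\\
 &+\big[2h(\bK)-h(\bp_a)-h(\bp_b)\big]+O(\kappa^2).
\end{split}
\end{equation}
Two features stand out.
\begin{description}
\item[a)] At first order, the error in the peak is mostly a change of
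normalization. The second term never exceeds $\frac{27}{128}h(\bK)$ in magnitude,
and the third is at most $h(0)R^2\bq^2/(2+4\nu)$. For $P_0=250$~MeV one has
$h(0)=0.12$ at $R=1$~fm and $h(0)=0.0014$ at $R=5$~fm. The second term is then
below $0.025$ and $3\times10^{-4}$ respectively.
\item[b)] The order of the error cannot be improved. Here $h_-=0$, and
$h_+=h(0)\ge2^{-3/2}\kappa$ by (\ref{schur}). Eq.~(\ref{lower}) then gives
\begin{equation}
 {\cal E}\ge\kappa/9 ,
\end{equation}
whatever the constant ${\cal N}_s$. After labelling the pions at random, this
applies to {\em any} procedure that keeps a fixed multiplicity and the inclusive
spectrum.
\end{description}

\section{Bose-Einstein Correlations in a Parton-Shower Monte Carlo}
\label{sec4}

We turn to the blocks that occur in $e^+e^-$ annihilation, and to what
properties (i) and (iii) imply for $W$ pairs.

\subsection{Cluster and resonance decays}
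\label{sec4.1}

When a cluster decays isotropically, a rigid rotation of all its products in its
rest frame does not change their distribution. We may then take $\mu_c$ to be a
uniformly random rotation of the generated decay. The afterburner needs only the
event record and the pool, and every invariant mass within a cluster is
unchanged in every event.

Consider a decay into $\pi^+\pi^-$ with momentum $p_*$, for which $\delta=0$.
Suppose that $|g|\le e^{-R^2\bq^2/2}$ in the rest frame. The operator $T_c$ is
diagonal in charge, and the Schur test on the sphere $|\bp|=p_*$ gives
\begin{equation}
 \kappa_c\le\frac{1-e^{-2p_*^2R^2}}{2p_*^2R^2}\, .
\end{equation}
For $R=0.8$~fm the right side is $0.06$ at $p_*=0.7$~GeV and $0.23$ for the
$\rho$ meson. At $R=5$~fm it is $0.006$ for the $\rho$. The expansion parameter is
thus very small for large sources, but only moderately small at LEP, and it is of
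order one for $p_*R\lesssim1$. Properties (i) and (ii) hold in all these cases.

\subsection{Results for $W^+W^-$ events}
\label{sec4.2}

Divide the blocks into a $W^+$ group and a $W^-$ group, assigning clusters of
mixed parentage by any rule based on the skeleton. We may use one vector $\xi$
for both groups, or an independent vector for each. The distribution of either
group alone is identical in the two cases, because it depends only on that
group's vector. Correlations between the two $W$'s can therefore be switched on
and off with exactly no change inside either one. The invariant mass of each
group is also unchanged in every event, so a mass shift can arise only through
the assignment of hadrons to jets.

That shift can be bounded. Let the reconstructed four-momentum be
$P=\sum_cP_c(d_c)$, where $P_c$ sums the hadrons of block $c$ that fall in a region
of momentum space fixed by the skeleton. Let $\Delta_c^2$ be the sum of the
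variances of the four components of $P_c$. It vanishes unless the products of the
block can cross the boundary of the region. Then the afterburner leaves
$\langle P\rangle$ unchanged, and changes the mean squared mass by
\begin{equation}
 \big|\Delta\langle P^2\rangle\big|\le B'(m)\,(\kappa+\epsilon)
 \Big(\sum_c\Delta_c\Big)^2 ,
 \label{mass}
\end{equation}
where $\kappa$ is the largest $\kappa_c$ with $\Delta_c\neq0$.

Indeed, by (i) only covariances between different blocks contribute. Let $f$ and
$f'$ be functions of two blocks, with mean zero and variance one. By (\ref{CU}),
their covariance is $\E[Z_fZ_{f'}]+O(\kappa+\epsilon)$, where $Z_f=\E_d[fU_d]$. The
function $Z_f$ has mean zero, and (\ref{grad}) holds for it with an extra factor
$f^2$ in the last average. Hence $\|Z_f\|_2\lesssim\sqrt\kappa$, and the covariance
is $\lesssim\kappa+\epsilon$. Summing over components and pairs of blocks gives
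(\ref{mass}).

\section{Discussion}
\label{sec5}

The afterburners of~\cite{GEHW} evaluate a pair correlator from the emission
points of a generator. We have shown that the same information suffices to build
unweighted events with correlations of every fixed order. The cost is linear in
the multiplicity, and the conservation laws and one-particle spectra of the
generator are kept exactly. The remaining error is of order $\kappa$ once
$\epsilon$ is taken to be of that order, apart from the term $\delta$. This order
is unavoidable under those constraints.

Several limitations remain. Pairs within one block keep the distribution that the
generator gave them, so a string would first have to be divided into
conditionally independent pieces. Final-state interactions are not included. The
width $\sigma$ no longer affects the one-particle spectrum, but it still enters the
kernel. The constants are explicit only for one-pion blocks, so (\ref{main}) and
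(\ref{mass}) establish the scaling of the error for LEP clusters without fixing
its numerical size. Finally, the algorithm has not been run with a generator. A
number for the shift of the fitted $W$ mass requires that step, together with a
realistic jet reconstruction.

\end{document}
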